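\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\bT}{\mathbf T}
\newcommand{\nnz}{\mathsf{nnz}}
\newcommand{\tEval}{\mathcal T_{\mathrm{eval}}}

\title{Sparsifying generalized linear models by uniform sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

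\begin{document}
\maketitle

\begin{abstract}
Jambulapati, Lee, Liu, and Sidford showed that a sum
$F(x)=\sum_{i=1}^m f_i(\ip{a_i}{x})$ on $\R^n$ has an efficiently computable
sparsifier of near-linear size, provided that each $\sqrt{f_i}$ is auto-Lipschitz
and grows at least polynomially. We give a short, elementary proof of their theorem,
with the same sparsity and running time. It uses no Lewis weights and no
iterated covering. Instead, we describe $x$ by rounding its values on a small
uniform sample of the terms, which can be done separately at each scale.
The proof also improves the known sparsity bound for the Tukey loss on bounded inputs.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The objective of a \emph{generalized linear model} is a sum
\[
  F(x):=\sum_{i=1}^m f_i(\ip{a_i}{x}),
\]
specified by vectors $a_1,\dots,a_m\in\R^n$ and losses $f_1,\dots,f_m:\R\to\R_+$.
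To sparsify $F$ is to discard most of its terms and reweight the others, while
changing its values by a factor of at most $1\pm\e$.

For the losses $|z|^p$ with $0<p\le2$, it is classical that $\tilde O(n/\e^2)$
terms suffice \cite{BLM89,Tal90,Tal95,SZ01}.\footnote{As in \cite{JLLS24},
$\tilde O(g)$ hides factors polylogarithmic in $m$, $n$, $1/\e$, and $g$.
Logarithms are natural.} For fixed $p$ and $\e$, the logarithms have recently been removed
\cite{RR26,DK26}. These results do not cover inhomogeneous losses such as the Huber
loss. The first near-linear bound in that setting is due to Jambulapati, Lee, Liu,
and Sidford \cite{JLLS24}, and we know of no other proof of their theorem.

Their argument constructs an analogue of Lewis weights at every dyadic scale,
using an approximately contractive iteration in the style of \cite{CP15}.
The weights at adjacent scales are made compatible, so that covers given by the
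dual Sudakov inequality can be refined from one scale to the next.
Dudley's inequality and a symmetrization lemma from \cite{JLLS23} then bound the
sampling error.

We show that neither the weights nor the passage between scales is needed.
Our proof of existence uses only linear algebra and Hoeffding's inequality.
For the running time we also use the standard algorithm for estimating leverage scores.

\subsection{Hypotheses and results}\label{sec:results}

Fix $L\ge1$ and $c,\theta>0$. The hypotheses of \cite{JLLS24} on a function
$h:\R\to\R_+$ are as follows.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} ($L$-auto-Lipschitz) $|h(z)-h(z')|\le L\,h(z-z')$ for all $z,z'\in\R$.
\item\label{P2} (Lower $\theta$-homogeneous) $h(\lambda z)\ge c\lambda^\theta h(z)$
for all $z\in\R$ and $\lambda\ge1$.
\end{enumerate}
Write $\nnz$ for the number of nonzero entries of $a_1,\dots,a_m$, write $\tEval$
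for the cost of evaluating one loss, and let $\omega$ be the exponent of matrix multiplication.

\begin{theorem}[{\cite[Theorem 1.1]{JLLS24}}]\label{thm:main}
Suppose that every $\sqrt{f_i}$ satisfies \ref{P1} and \ref{P2}.
Let $0<\e<\frac12$ and $0\le\smin<\smax$, and put $\kappa:=\smax/\smin$ and
$S:=\frac n\e\log(2\kappa)$. There is a vector $w\in\R_+^m$ such that
\[
  \Big|F(x)-\sum_{i=1}^m w_if_i(\ip{a_i}{x})\Big|\le\e F(x)
  \qquad\text{whenever }\smin\le F(x)\le\smax,
\]
and
\[
  |\operatorname{supp}(w)|\lesssim_{L,c,\theta}
  \frac n{\e^2}\log\Big(\frac{n\kappa}{\e}\Big)(\log S)^3 .
\]
With high probability, such a vector can be computed in time
$\tilde O_{L,c,\theta}\big((\nnz+n^\omega+m\tEval)\log(m\kappa)\big)$.
\end{theorem}

The hypotheses become weaker as $c$ and $\theta$ decrease, so we assume $c,\theta\le1$.
We prove the theorem with at most
\begin{equation}\label{eq:M}
  M:=C\,\frac n{\theta\e^2}\log\Big(\frac{n\kappa}{\theta\e}\Big)
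  \Big(\log\frac S\theta\Big)^3
\end{equation}
nonzero weights, where $C$ depends only on $L$ and $c$. This is nearly linear in
$1/\theta$, and so is the running time. The constant reported in \cite{JLLS24} is about
$(L/c)^{O(\theta^{-2})}$. Section~\ref{sec:tukey} applies this improvement to the Tukey loss.

\paragraph{The computational model.}
The algorithm fails with probability at most $\exp(-\theta^{-1}\log^3M)$, a bound of the
same form as the one for the sampling step in \cite[\S3.3]{JLLS24}.
It is at most $n^{-\ell}$ for all $\ell\le\log^2M$. For larger $\ell$, replace
$\theta$ by $\theta/\ell$, at a cost of $\tilde O(\ell)$ in time and size.
As in \cite[\S2.1.2]{JLLS24}, the algorithm starts from points $\hat z_i>0$ with
$f_i(\hat z_i)\asymp_{L,c}\smax$. If these are not supplied, doubling and bisection on
the exponent find each one with $O_{L,c,\theta}(\log(2+|\log(f_i(1)/\smax)|))$ evaluations,
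which is logarithmic in the bit length of the numbers involved.

\subsection{Uniform sampling, one scale at a time}

It is enough to find $m/2$ terms whose sum with random signs is small compared to $F$.
Adding this signed sum to $F$ deletes a quarter of the terms, and we can repeat.

For a scale $t>0$, rescale $a_i$ to a vector $b_{i,t}$ so that the $i$th loss is about
$t$ when $|\ip{b_{i,t}}{x}|=1$. Take a uniform sample $T\subseteq[m]$ at rate
$p\approx n\log(m\kappa)/m$. Typically, most of the vectors $b_{i,t}$ are
combinations of the sampled ones, with coefficient vectors of norm at most $1$.
So it suffices to describe $y:=(\ip{b_{l,t}}{x})_{l\in T}$.

The sample carries about a $p$ fraction of the loss. Hence, for
$k\approx pF(x)/t$, at most $k$ entries of $y$ exceed $1$ in absolute value, and the others
have squared norm at most $k$. We round the large entries to integers and list them.
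The remainder is handled by $k$ steps of the perceptron algorithm.
These $O(k\log m)$ bits determine the square root of each of these losses to within $O(\sqrt t)$.

Sampling is what makes it affordable to list the large entries. Among all $m$ terms there may be
$F(x)/t$ of them, and in \cite{JLLS24} they are eliminated by first covering at a
coarser scale. Here each scale is treated on its own. A telescoping sum then bounds the
signed sum in terms of the loss on $T$, and we finish by averaging over $T$.

\paragraph{Earlier work.}
Lemma~\ref{lem:loo} is the leave-one-out argument of Cohen, Lee, Musco, Musco, Peng,
and Sidford \cite{CLM15}. The closest algorithm to ours is that of Clarkson, Wang, and
Woodruff \cite{CWW19} for the Tukey loss. They separate large entries from small ones,
protect rows of high leverage in random subsets, and repeatedly subsample the other rows.
Musco, Musco, Woodruff, and Yasuda \cite{MMWY22} use similar tests for general losses.
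Those papers use the random subsets to bound individual terms, and the resulting
sparsifiers have size at least quadratic in $n$. The new step here is to use the
subset to bound covering numbers. For related selection rules in graphs, see \cite{KP12,Kou14}.

Halving with random signs follows Talagrand \cite{Tal90}, and the telescoping sum is
the usual chaining argument. The perceptron bound is Novikoff's \cite{Nov62}, and Zhang
\cite{Zha02} used such bounds to construct covers. Dai and Kosov \cite{DK26} use a related
integer approximation for $\ell_p$ losses, after Lewis's change of density.
From \cite{JLLS24} we keep the growth estimates below and the idea of factoring a
difference of losses as a difference of squares.

\subsection{Preliminaries}

From now on, the constants in $\lesssim$, $O(\cdot)$, and $\tilde O(\cdot)$ depend only on
$L$ and $c$. We assume $\smin>0$, since otherwise the sparsity bound is infinite, and we
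discard terms with $a_i=0$ or $f_i\equiv0$. Put
\[
  \f_i(x):=f_i(\ip{a_i}{x}),\qquad F_T:=\sum_{i\in T}\f_i,\qquad
  \cX:=\{x\in\R^n:\smin\le F(x)\le\smax\}.
\]
Throughout, $\xi_1,\dots,\xi_m$ are independent uniform signs. Hoeffding's inequality gives
$\Pr(|\ip{\xi}{d}|>\lambda\|d\|_2)\le2e^{-\lambda^2/2}$ for $d\in\R^m$.
Let $\psi(y):=\min\{y^2,|y|^{2\theta}\}$ and $C_0:=(2L^2/c)^2$.

\begin{lemma}\label{lem:growth}
If $\sqrt f$ satisfies \ref{P1} and \ref{P2}, then $f(0)=0$, and for all $y,z\in\R$,
\[
  C_0^{-1}\psi(y)f(z)\le f(yz)\le C_0\max\{1,y^2\}f(z).
\]
\end{lemma}

\begin{proof}
Let $h:=\sqrt f$. Taking $z=0$ and $\lambda\to\infty$ in \ref{P2} gives $h(0)=0$.
Then \ref{P1} gives $h(-z)\le Lh(z)$, and $h(kz)\le kLh(z)$ for integers $k\ge1$.
Thus, for $\lambda\ge1$,
\[
  c\lambda^\theta h(z)\le h(\lambda z)\le c^{-1}h(\lceil\lambda\rceil z)
  \le(2L/c)\lambda h(z).
\]
This covers $y\ge1$. For $0<y<1$, apply it with $\lambda=1/y$ and with $yz$ in place of $z$.
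Changing the sign of $y$ costs another factor $L$.
\end{proof}

\section{Leverage scores against a random subset}\label{sec:light}

Let $\cJ$ be the set of powers of two in $[\smin/m^2,\,4C_0\smax]$, and set
\[
  K:=|\cJ|\lesssim\log(m\kappa),\qquad p:=\frac{24nK}m,\qquad
  \Lambda:=\frac{\log^3m}\theta .
\]
Until Section~\ref{sec:analysis} we assume $p\le1$. In particular, $m\ge24K$ and
$e^{-\Lambda}\le1/m\le p$. Let $\bT\subseteq[m]$ contain each index independently with
probability $p$.

By Lemma~\ref{lem:growth}, $f_i(r)$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$.
So for every $t\in\cJ$ we can fix a \emph{radius} $r_{i,t}>0$ with
\begin{equation}\label{eq:radius}
  f_i(r_{i,t}/2)<t\le f_i(r_{i,t}),
\end{equation}
and then $f_i(r_{i,t})\le4C_0t$. Put $b_{i,t}:=a_i/r_{i,t}$.
Lemma~\ref{lem:growth} and \ref{P1} give the two facts about the losses on which the analysis rests:
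\begin{gather}
  t\,\psi(\ip{b_{i,t}}{x})\le C_0\,\f_i(x),\label{eq:lower}\\
  |\ip{b_{i,t}}{x-x'}|\le2\quad\Longrightarrow\quad
  \big|\sqrt{\f_i(x)}-\sqrt{\f_i(x')}\big|\lesssim\sqrt t .\label{eq:close}
\end{gather}

For $T\subseteq[m]$, the \emph{generalized leverage score} $\tau_{i,t}(T)$ is the least
$\tau$ such that
\begin{equation}\label{eq:tau}
  \ip{b_{i,t}}{x}^2\le\tau\sum_{l\in T}\ip{b_{l,t}}{x}^2\qquad\text{for all }x\in\R^n,
\end{equation}
and is $\infty$ if there is none. Equivalently, it is the least value of $\|v\|_2^2$
subject to $b_{i,t}=\sum_{l\in T}v_lb_{l,t}$. For $i\in T$ these are the ordinary leverage
scores of the vectors $(b_{l,t})_{l\in T}$, so $\sum_{i\in T}\tau_{i,t}(T)\le n$.
Let $\tau_i(T):=\max_{t\in\cJ}\tau_{i,t}(T)$.

\begin{definition}
A set $T$ \emph{controls} $i$ if $\tau_i(T)\le1$. Let $\pi_i:=\Pr(\bT\text{ controls }i)$.
The index $i$ is \emph{light} if $\pi_i\ge\frac14$.
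\end{definition}

At least half of the indices are light, with some room to spare.

\begin{lemma}\label{lem:loo}
At least $m/2$ indices $i$ satisfy $\Pr(\tau_i(\bT)\le\frac12)\ge\frac34$.
\end{lemma}

\begin{proof}
Fix $t$, and let $E_i$ be the event that $\tau_{i,t}(\bT\setminus\{i\})>\frac12$.
It is independent of the event $i\in\bT$. If both occur, then $\tau_{i,t}(\bT)>\frac13$.
Indeed, otherwise moving the term $l=i$ to the left side of \eqref{eq:tau} would contradict $E_i$.
So both events occur for at most $3n$ indices, and $p\sum_i\Pr(E_i)\le3n$.
Since $\tau_{i,t}(\bT)\le\tau_{i,t}(\bT\setminus\{i\})$, summing over $t$ gives
\[
  \sum_{i=1}^m\Pr\big(\tau_i(\bT)>\tfrac12\big)\le\frac{3nK}p=\frac m8 .
\]
At most $m/2$ of these probabilities can exceed $\frac14$.
\end{proof}

\subsection{Finding light indices}

This subsection is needed only for the running time.

\begin{theorem}[Leverage score estimation, \cite{SS11,CLM15}]\label{thm:lev}
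Given $T\subseteq[m]$ and the vectors $b_{1,t},\dots,b_{m,t}$, one can compute in time
$\tilde O(\nnz+n^\omega)$ estimates which, with probability at least $1-m^{-2}$, satisfy
$\tau_{i,t}(T)\le\tilde\tau_{i,t}\le2\tau_{i,t}(T)$ for all $i\in[m]$.
\end{theorem}

To recall the method, one computes a spectral approximation $B$, with $\tilde O(n)$ rows,
of the matrix with rows $(b_{l,t})_{l\in T}$. A random vector in $\ker B$ detects the
infinite scores. The finite ones are close to $\|B(B^\top B)^+b_{i,t}\|_2^2$, which is
estimated by a Johnson--Lindenstrauss sketch.

\begin{lemma}\label{lem:vote}
Given the radii, a set of at least $m/2$ light indices can be found in time
$\tilde O(\theta^{-1}K(\nnz+n^\omega))$, with probability at least $1-e^{-2\Lambda}$.
\end{lemma}

\begin{proof}
Run $\lceil40\Lambda\rceil$ independent trials. In each trial, draw $\bT$, apply
Theorem~\ref{thm:lev} for every $t\in\cJ$, and accept $i$ if all of its estimates are at most $1$.
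Output the indices accepted in a majority of the trials.

A trial contains a wrong estimate with probability at most $K/m^2<0.05$.
So it accepts an index from Lemma~\ref{lem:loo} with probability at least $0.7$, and an index
that is not light with probability at most $0.3$. By Hoeffding's inequality, the output contains
all of the former and none of the latter, except with probability
$me^{-3\Lambda}\le e^{-2\Lambda}$.
\end{proof}

\section{Covering and random signs}

The main estimate is that light terms cancel under random signs.

\begin{theorem}\label{thm:signs}
Let $I$ be a set of light indices. With probability at least $1-e^{-2\Lambda}$,
\[
  \Big|\sum_{i\in I}\xi_i\f_i(x)\Big|\lesssim\sqrt{p\Lambda}\,F(x)
  \qquad\text{for all }x\in\cX .
\]
\end{theorem}

We first treat the indices controlled by one fixed set $T$. For this purpose, define
$G_T:=F_T+pF$.

\subsection{Covering by rounding}

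\begin{lemma}\label{lem:cover}
Fix $T\subseteq[m]$, an integer $1\le k\le m$, and a scale $t\in\cJ$. Let $s:=kt$ and
$\Omega:=\{x:C_0G_T(x)<s\}$. Then $\Omega$ can be partitioned into at most
$m^{O((k-1)/\theta)}$ cells such that, for $x,x'$ in the same cell,
\begin{equation}\label{eq:cell}
  \sum_{i\text{ controlled by }T}\big(\f_i(x)-\f_i(x')\big)^2\lesssim\frac{s^2}{pk}.
\end{equation}
In particular, for $k=1$ there is a single cell.
\end{lemma}

\begin{proof}
For $x\in\Omega$, let $y:=(\ip{b_{l,t}}{x})_{l\in T}$. By \eqref{eq:lower},
$\sum_{l\in T}\psi(y_l)<k$. For each controlled $i$ there is a vector $v_i\in\R^T$,
independent of $x$, with $\|v_i\|_2\le1$ and $\ip{b_{i,t}}{x}=\ip{v_i}{y}$.

Round every entry of $y$ toward zero to an integer, and call the remainder $u$.
The rounded vector has fewer than $k$ nonzero entries, each of absolute value at most
$m^{1/(2\theta)}$. Also $u_l^2\le\min\{1,y_l^2\}\le\psi(y_l)$, so $\|u\|_2^2<k$.

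Next, as long as $|\ip{v_i}{u}|>1$ for some controlled $i$, replace $u$ by
$u-\operatorname{sign}(\ip{v_i}{u})\,v_i$. Each step lowers $\|u\|_2^2$ by
$2|\ip{v_i}{u}|-\|v_i\|_2^2>1$, so there are fewer than $k$ steps.
For the final $u$, the vector $\hat y:=y-u$ is a sum of $2(k-1)$ elements of
\[
  \{0\}\cup\{\pm v_i: i\text{ controlled}\}\cup
  \{je_l: l\in T,\ j\in\mathbb Z,\ |j|\le m^{1/(2\theta)}\},
\]
where the $e_l$ are the coordinate vectors. This set has $m^{O(1/\theta)}$ elements.
Partition $\Omega$ according to the value of $\hat y$.

Let $x,x'$ lie in the same cell, and let $i$ be controlled.
Both $\ip{b_{i,t}}{x}$ and $\ip{b_{i,t}}{x'}$ are within $1$ of $\ip{v_i}{\hat y}$.
Hence \eqref{eq:close} gives
\[
  \big(\f_i(x)-\f_i(x')\big)^2
  \lesssim t\,\big(\sqrt{\f_i(x)}+\sqrt{\f_i(x')}\big)^2
  \le2t\big(\f_i(x)+\f_i(x')\big).
\]
Sum over $i$, and use $t=s/k$ and $F\le s/p$ on $\Omega$.
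\end{proof}

\subsection{Chaining and averaging}

\begin{lemma}\label{lem:chain}
Fix $T\subseteq[m]$, and let $\beta\in[0,4]^m$ be supported on indices controlled by $T$.
With probability at least $1-e^{-3\Lambda}$, the sum $Z(x):=\sum_i\xi_i\beta_i\f_i(x)$ satisfies
\begin{equation}\label{eq:chain}
  |Z(x)|\le C_1\sqrt{\Lambda/p}\;G_T(x)\qquad\text{for all }x\in\cX,
\end{equation}
where $C_1$ depends only on $L$ and $c$.
\end{lemma}

\begin{proof}
Fix $s\in\cJ$ with $s\ge\smin/m$, and let $\Omega:=\{x:C_0G_T(x)<s\}$.
For $0\le j\le J:=\lfloor\log_2m\rfloor$, apply Lemma~\ref{lem:cover} with $k=2^j$ and
$t=s/2^j\in\cJ$. Choose a point in each cell, and let $x_j$ be the point chosen in the
cell of $x$. For $j=0$ there is one cell, and we choose $x_0=0$. Then, for $x\in\Omega$,
\[
  Z(x)=\big(Z(x)-Z(x_J)\big)+\sum_{j=1}^J\big(Z(x_j)-Z(x_{j-1})\big).
\]
The first term is $O(s/\sqrt p)$, by \eqref{eq:cell} and Cauchy--Schwarz.

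The $j$th term of the sum has the form $\ip{\xi}{d}$, where
$\|d\|_2\lesssim s/\sqrt{p2^j}$ by \eqref{eq:cell} and the triangle inequality.
As $x$ ranges over $\Omega$, the vector $d$ takes at most $m^{O(2^j/\theta)}$ values.
By Hoeffding's inequality and a union bound, except with probability $e^{-3\Lambda}/m^2$,
\[
  |Z(x_j)-Z(x_{j-1})|\lesssim
  \frac s{\sqrt{p2^j}}\sqrt{\frac{2^j\log m}\theta+\Lambda}
  \qquad\text{for all }x\in\Omega .
\]
There are at most $m^2$ pairs $(s,j)$, so these bounds all hold with probability at least
$1-e^{-3\Lambda}$. Summing over $j$ then gives, for every such $s$ and every $x\in\Omega$,
\[
  |Z(x)|\lesssim\frac s{\sqrt p}\Big(J\sqrt{\theta^{-1}\log m}+\sqrt\Lambda\Big)
  \lesssim s\sqrt{\Lambda/p}.
\]
Given $x\in\cX$, take $s$ to be the least power of two exceeding $C_0G_T(x)$.
Since $F(x)/m\le G_T(x)\le2F(x)$, we have $\smin/m\le s\le4C_0\smax$, so the last bound applies.
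\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
For $T\subseteq[m]$, define
\[
  Z_T(x):=\sum_{i\in I:\ T\text{ controls }i}\frac{\xi_i\f_i(x)}{\pi_i}.
\]
For every choice of signs and every $x$,
\[
  \E_{\bT}Z_{\bT}(x)=\sum_{i\in I}\xi_i\f_i(x),\qquad
  \E_{\bT}G_{\bT}(x)=2pF(x),\qquad |Z_T(x)|\le4F(x).
\]
Call $T$ \emph{bad} if $Z_T$ violates \eqref{eq:chain}. By Lemma~\ref{lem:chain}, each $T$ is bad
with probability at most $e^{-3\Lambda}$ over the signs. By Markov's inequality, the signs
satisfy $\Pr_{\bT}(\bT\text{ is bad})\le e^{-\Lambda}$ with probability at least $1-e^{-2\Lambda}$.
For such signs and all $x\in\cX$,
\[
  \Big|\sum_{i\in I}\xi_i\f_i(x)\Big|\le\E_{\bT}|Z_{\bT}(x)|
  \le C_1\sqrt{\Lambda/p}\cdot2pF(x)+4e^{-\Lambda}F(x)
  \lesssim\sqrt{p\Lambda}\,F(x).\qedhere
\]
\end{proof}

\subsection{Sparsification analysis}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
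Define
\[
  \eta(m):=C_2\Big(\frac{n\log(m\kappa)\log^3m}{\theta m}\Big)^{1/2},
\]
where $C_2$ is sufficiently large in terms of $L$ and $c$. Suppose that $m\ge e^8$ and
$\eta(m)\le1$, and apply the preceding results to the wider range $[\smin/2,2\smax]$.
Our choice of $C_2$ ensures $p\le1$.

Take a set $I$ of at least $m/2$ light indices, which exists by Lemma~\ref{lem:loo}, and signs as in
Theorem~\ref{thm:signs}. After reversing all the signs if necessary, at least half of those in
$I$ are negative. Then
\[
  F':=F+\sum_{i\in I}\xi_i\f_i
\]
is a sum of at most $3m/4$ of the terms, with weights $1$ and $2$. It satisfies
$|F'(x)-F(x)|\le\eta(m)F(x)$ whenever $F(x)\in[\smin/2,2\smax]$.
Multiplying a loss by a positive constant preserves \ref{P1} and \ref{P2}, so this step
can be repeated. We repeat it as long as more than $M$ terms remain, with $M$ as in \eqref{eq:M}.

\paragraph{The total error.}
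Each factor in \eqref{eq:M} other than $C$ is polynomially bounded in $S/\theta$, and
$2\log2\le S\le n\kappa/\e$. Thus, for $C\ge e$,
\[
  \log M\lesssim\log C\cdot\log\frac S\theta,\qquad
  \log(M\kappa)\lesssim\log C\cdot\log\frac{n\kappa}{\theta\e},
\]
and so $\eta(M)^2\lesssim\e^2(\log C)^4/C$. Choose $C$ so large that $\eta(M)\le\e/30$
and $M\ge\max\{e^8,n\}$.

Let $m_1>m_2>\dots>M$ be the numbers of terms at the start of the successive rounds.
Each is at most $\frac34$ of the previous one. Since $u^{1/4}\eta(u)$ is nonincreasing for $u\ge e^8$,
\[
  \sum_k\eta(m_k)\le\eta(M)\sum_{j\ge0}(3/4)^{j/4}\le15\,\eta(M)\le\e/2 .
\]
Fix $x\in\cX$. By induction on the rounds, the current sum at $x$ lies between
$(1-\e/2)F(x)$ and $e^{\e/2}F(x)\le(1+\e)F(x)$. In particular it stays in $[\smin/2,2\smax]$,
so the guarantee of the next round applies. The final sum is the required sparsifier.

\paragraph{The algorithm.}
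In each round, find $I$ by Lemma~\ref{lem:vote}, aborting if $|I|$ is too small,
and then draw the signs. Round $k$ fails with probability at most
\[
  2\exp(-2\theta^{-1}\log^3m_k)\le\frac2{m_k}\exp(-\theta^{-1}\log^3M).
\]
Since $\sum_k2/m_k\le8/M\le1$, the total failure probability is at most
$\exp(-\theta^{-1}\log^3M)$.

It remains to compute the radii. There are $O(\log m)$ rounds, so every surviving weight $w_i$ lies
in $[1,m^{O(1)}]$, and every scale $t$ is within a factor $(m\kappa)^{O(1)}$ of $w_if_i(\hat z_i)$.
By \ref{P2}, for an integer $q=O(\theta^{-1}\log(m\kappa))$ we have
$w_if_i(2^{-q}\hat z_i)<t\le w_if_i(2^q\hat z_i)$.
Bisection on the exponent, maintaining these two inequalities, finds a radius satisfying
\eqref{eq:radius} for $w_if_i$ in $O(\log q)$ evaluations.
Together with Lemma~\ref{lem:vote}, this gives total time
$\tilde O\big(\theta^{-1}(\nnz+n^\omega+m\tEval)\log(m\kappa)\big)$.
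\end{proof}

\subsection{The Tukey loss}\label{sec:tukey}

The loss $\min\{z^2,1\}$ does not satisfy \ref{P2}. For $\|a_i\|_2,\|x\|_2\le n^{O(1)}$,
sparsity $n^{1+o(1)}\e^{-2}\log^4m$ is obtained in \cite[\S3.4.2]{JLLS24} by passing to a
proxy loss with small $\theta$. Combining that idea with \eqref{eq:M} replaces $n^{o(1)}$ by $\log n$.

\begin{corollary}
Let $F(x)=\sum_{i=1}^m\min\{\ip{a_i}{x}^2,1\}$, with $m\ge2$, and let $U\ge e$ and $0<\e<\frac12$.
Some nonnegative reweighting of $O(n\e^{-2}\log U\log^4m)$ terms is within $\e F(x)$ of $F(x)$
for all $x$ with $\max_i|\ip{a_i}{x}|\le U$.
\end{corollary}

\begin{proof}
Let $h(z):=\max\{\min\{|z|,1\},|z|/U\}$, so that $h^2$ is the Tukey loss on $[-U,U]$.
Since $h$ is even and subadditive, it satisfies \ref{P1} with $L=1$.
With $\theta:=1/\log U$, we have for $\lambda\ge1$
\[
  h(\lambda z)\ge\max\{1,\lambda/U\}\,h(z)\ge e^{-1}\lambda^\theta h(z).
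\]
Apply Theorem~\ref{thm:main} to $h^2$ with $\smin=1$ and $\smax=m$. We may assume
$n/(\theta\e)\le m$, as otherwise we keep all the terms, and then \eqref{eq:M} gives the stated size.
If $0<F(x)<1$, every term is quadratic on the segment from $0$ to $x/\sqrt{F(x)}$.
At that endpoint $F=1$, so the guarantee extends to $x$ by scaling. If $F(x)=0$, both sums vanish.
\end{proof}

\end{document}
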